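\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of non-uniqueness for the compressible vortex sheet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Horimoto proved that a planar contact discontinuity for the two-dimensional
barotropic Euler system has infinitely many admissible weak solutions, for every
$C^1$ pressure law with $p'>0$. We give a short proof. The classical lemma of
De~Lellis and Sz\'ekelyhidi, applied in a moving frame, produces any prescribed
mean energy flux. The theorem then follows from one explicit one-parameter
family of piecewise constant states.
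\end{abstract}

\maketitle

\section{Introduction}

For $t>0$ and $x=(x_1,x_2)\in\R^2$, the barotropic Euler system and its energy
inequality are
\begin{equation}\label{laws}
\partial_t\rho+\Div m=0,\qquad
\partial_t m+\Div S=0,\qquad
\partial_t E+\Div F\le 0,
\end{equation}
where
\begin{equation}\label{const}
m=\rho v,\quad S=\rho v\otimes v+p(\rho)I,\quad
E=\tfrac12\rho|v|^2+P(\rho),\quad F=(E+p(\rho))v,
\end{equation}
and $P(\rho)=\rho\int_{\rho^*}^{\rho}p(r)r^{-2}\,dr$ for a fixed $\rho^*>0$.
An \emph{admissible weak solution} is a bounded pair $(\rho,m)$ with $\rho>0$
that satisfies \eqref{laws} when tested against functions in
$C_c^\infty([0,\infty)\times\R^2)$, non-negative ones for the inequality. The
terms at $t=0$ use the values of $\rho,m,E$ computed from the initial data.

\begin{theorem}[Horimoto {\cite[Theorem 1.3]{H}}]
Let $p\in C^1((0,\infty);(0,\infty))$ with $p'>0$, and let $\rho_0>0$ and
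$u_0\neq0$. There are infinitely many admissible weak solutions with initial data
\[
\rho=\rho_0,\qquad v=\pm(u_0,0)\quad\text{for }\pm x_2>0 .
\]
\end{theorem}

\subsection*{Previous results}
Using the convex integration method of De~Lellis and Sz\'ekelyhidi
\cite{DS1,DS2}, Sz\'ekelyhidi \cite{S} proved non-uniqueness for the
incompressible vortex sheet. Chiodaroli, De~Lellis and Kreml \cite{CDK} treated
compressible Riemann data by means of piecewise constant ``fan subsolutions''.
Contact discontinuities accompanied by a shock were studied in \cite{BCK}.
Krupa and Sz\'ekelyhidi \cite{KS} obtained non-uniqueness for a pure contact
discontinuity, with a specially constructed pressure law.

To my knowledge, the only proof of the full theorem is the one in \cite{H}; the
later paper \cite{G} builds on that construction. The proof has two parts. The
first quotes Markfelder's convex integration theory \cite{M}, in which the energy
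and its flux are additional unknowns (see \cite{GK} for the incompressible
analogue). The second solves the resulting algebraic system in three lemmas,
choosing six parameters through two nested smallness conditions.

\subsection*{What is new}
We simplify both parts.

\begin{enumerate}
\item The theory of \cite{M} is not needed. The classical lemma gives velocities
on a circle centred at the origin. A Galilean transformation moves the centre to
any point $w$, and this changes the mean energy flux by $Rw$, where $R$ is the
Reynolds stress. Since $R$ is invertible, every flux is attained
(Lemma~\ref{flux}).

\item The parameter selection is replaced by one table with a single small
parameter. After a scaling, its speeds, densities, velocities and stress jumps
do not depend on $p$. The jump conditions for mass and momentum are elementary
identities, and each inequality is decided by its leading term
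(Section~\ref{proof}).
\end{enumerate}

The shape of the fan is taken from \cite{H}: a thin rarefied core at rest lies
between two slightly compressed wedges, and no energy is dissipated at the outer
fronts. The idea of leaving the energy flux free comes from \cite{GK,M}.

The proof occupies Sections~\ref{tool} and~\ref{proof}. Its only outside input is
the classical Lemma~\ref{dls}, which involves no density, pressure or Riemann
data. The appendix derives that lemma from Baire's theorem, so the argument can
be read without consulting any other paper.

\section{Prescribing the energy flux}\label{tool}

All matrices are symmetric and $2\times2$, and $Q>0$ means that $Q$ is positive
definite. The operators $\Div$, $\nabla$ and $\Delta$ act in $x$.

\begin{lemma}[{\cite[Lemma 3.7]{CDK}}, after \cite{DS1,DS2}]\label{dls}
Let $\Omega\subset\R\times\R^2$ be open and non-empty, and let $\bar v\in\R^2$
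and $Q>0$. There are infinitely many $v\in L^\infty(\Omega;\R^2)$ with
$|v|^2=|\bar v|^2+\tr Q$ a.e.\ such that the fields
\begin{equation}\label{VU}
V=v-\bar v,\qquad U=v\otimes v-\bar v\otimes\bar v-Q,
\end{equation}
extended by zero outside $\Omega$, satisfy
\begin{equation}\label{lin}
\Div V=0,\qquad \partial_tV+\Div U=0\qquad\text{in }\mathcal D'(\R\times\R^2).
\end{equation}
\end{lemma}

In the notation of \cite{CDK}, take $\tilde v=\bar v$, $C=|\bar v|^2+\tr Q$ and
$\tilde u=\bar v\otimes\bar v+Q-\frac C2I$.

A \emph{mean state} is a constant quadruple $(\rho,\bar v,T,\bar F)$, where
$\rho>0$, $T$ is a matrix (the total stress) and $\bar v,\bar F\in\R^2$. We
associate with it
\[
R=T-p(\rho)I,\quad \bar m=\rho\bar v,\quad
\bar S=\rho\bar v\otimes\bar v+T,\quad
\bar E=\tfrac12\rho|\bar v|^2+P(\rho)+\tfrac12\tr R .
\]
The next lemma places no condition on the energy flux $\bar F$.

\begin{lemma}\label{flux}
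Let $(\rho,\bar v,T,\bar F)$ be a mean state with $R>0$, and let
$\Omega\subset\R\times\R^2$ be open and non-empty. There are infinitely many
$v\in L^\infty(\Omega;\R^2)$ for which the quantities \eqref{const} satisfy
\begin{gather*}
\Div(m-\bar m)=0,\qquad \partial_t(m-\bar m)+\Div(S-\bar S)=0,\\
\partial_t(E-\bar E)+\Div(F-\bar F)=0
\end{gather*}
in $\mathcal D'(\R\times\R^2)$, all differences being extended by zero outside
$\Omega$.
\end{lemma}

\begin{proof}
Write $p=p(\rho)$ and $Q=R/\rho$, and define $w\in\R^2$ by
\begin{equation}\label{w}
\bar F=(\bar E+p)\bar v+Rw .
\end{equation}
Apply Lemma~\ref{dls} to $\bar v-w$, $Q$ and the set
$\{(t,x-tw):(t,x)\in\Omega\}$, obtaining $v',V',U'$. Put
$v(t,x)=w+v'(t,x-tw)$. The fields \eqref{VU} belonging to $v$ are
\[
V=V',\qquad U=U'+w\otimes V'+V'\otimes w,
\]
with the right-hand sides evaluated at $(t,x-tw)$. They again satisfy
\eqref{lin}, because $\Div V'=0$ and the extra term $-(w\cdot\nabla)V'$ in
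$\partial_tV$ cancels the extra term $(w\cdot\nabla)V'$ in $\Div U$. Since
$m-\bar m=\rho V$ and $S-\bar S=\rho U$, the first two equations follow.

Expanding $|v-w|^2=|\bar v-w|^2+\tr Q$ gives $E-\bar E=\rho\,w\cdot V$. Thus
$E+p=k+\rho\,w\cdot v$ in $\Omega$, with the constant
$k=\bar E+p-\rho\,w\cdot\bar v$. By \eqref{const} and \eqref{w},
\[
F=kv+\rho(v\otimes v)w,\qquad \bar F=k\bar v+\rho(\bar v\otimes\bar v+Q)w .
\]
Hence $F-\bar F=kV+\rho\,Uw$, and
\[
\partial_t(E-\bar E)+\Div(F-\bar F)
=k\Div V+\rho\,w\cdot(\partial_tV+\Div U)=0. \qedhere
\]
\end{proof}

\section{Proof of the theorem}\label{proof}

For $b>0$, the substitution
$(\rho,v)\mapsto(\rho(t,bx)/\rho_0,\ v(t,bx)/b)$ turns the problem into the same
problem with pressure $r\mapsto p(\rho_0r)/(\rho_0b^2)$, initial density $1$ and
initial velocities $\pm(u,0)$, where $u=u_0/b\ne0$. Taking $b$ large, we may
therefore assume
\[
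\rho_0=1,\qquad c^2:=p'(1)\in(0,1).
\]
Put $\theta=u^2/2$. For small $\eps>0$, assign mean states to five regions of
$\{t>0\}$ as follows.
\[
\begin{array}{c|c|c|c|c|c}
i&\text{region}&\rho&\bar v&T-p(1)I&\bar F\\ \hline
\rule{0pt}{16pt}
0&\pm x_2>t&1&\pm(u,0)&0&\pm(\bar E_0+p(1))(u,0)\\[8pt]
1&\eps t<\pm x_2<t&\dfrac1{1-\eps^2}&\pm(u,\eps^2)&\eps^2I
 &\pm(0,\bar E_1-\bar E_0)\\[14pt]
2&|x_2|<\eps t&\dfrac1{1+\eps}&0&
\dfrac1{1+\eps}\begin{pmatrix}\theta&-\eps u\\-\eps u&\eps^2\end{pmatrix}&0
\end{array}
\]
Here $\bar E_i$ and $R_i$ denote the values of $\bar E$ and $R$ in row $i$. They
depend neither on the sign nor on the last column. Row $0$ is the initial state;
there $R_0=0$ and the barred quantities agree with \eqref{const}.

We check that $R_1,R_2>0$ and that the piecewise constant fields
$(\rho,\bar m,\bar S,\bar E,\bar F)$ satisfy \eqref{laws}. On a front
$x_2=\sigma t$, let $[\,\cdot\,]$ be the value above minus the value below, and
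let $e_2=(0,1)$. The jump conditions for \eqref{laws} are
\[
j:=\rho(\sigma-\bar v\cdot e_2)\ \text{ is the same on both sides},\qquad
[T]e_2=j[\bar v],\qquad [\bar F]\cdot e_2\le\sigma[\bar E].
\]
Both \eqref{laws} and the table are invariant under
$(x,\bar v,\bar F)\mapsto(-x,-\bar v,-\bar F)$. So it suffices to consider
$\sigma=1$ and $\sigma=\eps$.

\medskip\noindent\textbf{Mass and momentum.}
At $\sigma=1$ we have $j=1$ on both sides, and $[T]e_2=(0,-\eps^2)=[\bar v]$.
At $\sigma=\eps$ we have $j=\frac{\eps-\eps^2}{1-\eps^2}=\frac{\eps}{1+\eps}$ on
both sides, and
\[
[T]e_2=(0,\eps^2)-\frac{(-\eps u,\eps^2)}{1+\eps}
=\frac{\eps}{1+\eps}\,(u,\eps^2)=j[\bar v].
\]

\medskip\noindent\textbf{Positivity.}
Since $p(\rho)=p(1)+c^2(\rho-1)+o(\rho-1)$, as $\eps\to0$ we have
\[
R_1=\bigl((1-c^2)\eps^2+o(\eps^2)\bigr)I,\qquad
R_2=\begin{pmatrix}\theta+O(\eps)&O(\eps)\\ O(\eps)&c^2\eps+o(\eps)\end{pmatrix}.
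\]
In particular $\det R_2=\theta c^2\eps+o(\eps)$. Both matrices are positive
definite for small $\eps$.

\medskip\noindent\textbf{Energy.}
At $\sigma=1$ equality holds by the choice of $\bar F$. From the table and the
last display,
\[
\bar E_0=P(1)+\tfrac12u^2,\qquad \bar E_1=\bar E_0+O(\eps^2),\qquad
\bar E_2=P(1)+\tfrac12\theta+O(\eps).
\]
So at $\sigma=\eps$, for small $\eps$,
\begin{equation}\label{diss}
\sigma[\bar E]-[\bar F]\cdot e_2
=\eps(\bar E_1-\bar E_2)-(\bar E_1-\bar E_0)
=\tfrac14u^2\eps+O(\eps^2)>0 .
\end{equation}

\medskip\noindent\textbf{Conclusion.}
Fix such an $\eps$. The three middle wedges shrink to a line as $t\to0$.
Integrating by parts in each region, we see that the barred fields satisfy the
weak form of \eqref{laws} with the required initial terms.

Apply Lemma~\ref{flux} in each of the three middle wedges, and keep
$v=\pm(u,0)$ in the outer regions. The density is unchanged. By the lemma,
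replacing $(\bar m,\bar S,\bar E,\bar F)$ by $(m,S,E,F)$ changes none of the three
weak formulations. This includes test functions that do not vanish at $t=0$,
because the identities of the lemma hold on all of $\R\times\R^2$. Each of the
infinitely many resulting pairs $(\rho,\rho v)$ is therefore an admissible weak
solution. \qed

\begin{remark}
We used only that $p$ is continuous and has a positive derivative at the single
point $\rho_0$.
\end{remark}

\begin{remark}
The same table gives infinitely many solutions with
$\partial_tE+\Div F=0$. Keep $\eps$ fixed and increase $\theta$. This does not
affect rows $0$ and $1$ or the mass and momentum conditions, and it preserves
$R_2>0$. It increases $\bar E_2$ linearly, so for one value of $\theta$ the
left-hand side of \eqref{diss} vanishes.
\end{remark}

\appendix
\section{A proof of the classical lemma}

Lemma~\ref{dls} is a published result, and this appendix is included only for
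completeness. It follows the Baire category scheme of \cite{DS1,DS2,CDK}, with
the oscillations written out explicitly.

Up to a null set, $\Omega$ is a countable union of disjoint open cubes. The pairs
$(V,U)$ that the lemma asserts for these cubes are uniformly bounded and can be
added. So we may assume that $\Omega$ is a cube.

Let $\|\cdot\|$ be the norm of $L^2(\Omega)$, and put $C=|\bar v|^2+\tr Q$ and
$\kappa=1/(8\sqrt C)$. For a pair $z=(V,U)$ with $U$ trace-free, write
$v=\bar v+V$ and
\[
M(z)=\bar v\otimes\bar v+Q+U-v\otimes v,\qquad D(z)=\tr M(z)=C-|v|^2 .
\]
We need infinitely many solutions $z$ of \eqref{lin} that vanish outside $\Omega$
and satisfy $M(z)=0$ a.e.\ in $\Omega$. Such a $z$ is determined by its $v$.

Let $X_0$ be the set of solutions $z\in C_c^\infty(\Omega)$ of \eqref{lin} with
$M(z)>0$ everywhere. It contains $0$, and it is convex because $M$ is concave in
the sense of quadratic forms. It is bounded in $L^\infty$, because $M\ge0$ forces
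$|v|^2\le C$ and $M\le CI$. Its closure $X$ in $L^2(\Omega)$ is thus convex, and
is compact and metrizable in the weak topology. Every $z\in X$, extended by zero,
solves \eqref{lin} and has $M(z)\ge0$ a.e.

\medskip\noindent\emph{Step 1: a direction of oscillation.}
Let $z$ be a constant pair with $M(z)>0$. Let $e$ be a unit eigenvector for the
largest eigenvalue of $M(z)$; this eigenvalue is at least $D(z)/2$. Define $n$ by
$n^\perp=e$, where $\perp$ is rotation by $\pi/2$, and put
\[
s=v\cdot n,\qquad \zeta=\bigl(e,\ s(n\otimes e+e\otimes n)\bigr).
\]
Since $v=sn+(v\cdot e)e$, we have
$M(z+\lambda\zeta)=M(z)-(2\lambda\,v\cdot e+\lambda^2)\,e\otimes e$.
If $|\lambda|\le\kappa D(z)$, then
$|2\lambda\,v\cdot e+\lambda^2|\le3\sqrt C\,|\lambda|<D(z)/2$. Hence
\begin{equation}\label{seg}
M(z+\lambda\zeta)>0\qquad\text{for all }|\lambda|\le\kappa D(z).
\end{equation}

\medskip\noindent\emph{Step 2: every $z\in X_0$ is the weak limit of a sequence
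$z_N\in X_0$ with $\lim\|z_N-z\|\ge\frac\kappa2\|D(z)\|$.}
For fixed $\zeta$, condition \eqref{seg} is open in $z$. By compactness, we can
divide $\overline\Omega$ into finitely many closed cubes $K$, on each of which
\eqref{seg} holds with a single $\zeta$ from Step~1. On each $K$ choose
$\chi\in C_c^\infty(\operatorname{int}K)$ with $0\le\chi\le\kappa D(z)$ and
$\int\chi^2\ge\frac12\kappa^2\int_KD(z)^2$.

For every smooth scalar function $\phi$, the pair
\[
L\phi=\bigl(\nabla^\perp\Delta\phi,\
-(\nabla\otimes\nabla^\perp+\nabla^\perp\otimes\nabla)\partial_t\phi\bigr)
\]
solves \eqref{lin}, and its second entry is symmetric and trace-free. With
$\xi=n\cdot x-st$,
\[
L\bigl(N^{-3}\chi\cos N\xi\bigr)=\chi\sin(N\xi)\,\zeta+O(1/N)
\quad\text{uniformly}.
\]
Let $z_N$ be $z$ plus the sum of these waves over all $K$. By \eqref{seg} and
compactness, $z_N\in X_0$ for large $N$. The other two assertions follow from
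$\sin N\xi\rightharpoonup0$, $\sin^2N\xi\rightharpoonup\frac12$ and
$|\zeta|\ge1$.

\medskip\noindent\emph{Step 3: Baire's theorem.}
The identity map from $(X,\text{weak})$ to $(L^2,\|\cdot\|)$ is a pointwise limit
of continuous maps, namely finite-rank orthogonal projections. So its points of
continuity are weakly dense in $X$.

Let $z$ be such a point and let $\eta>0$. Choose a weakly open neighbourhood $W$
of $z$ in $X$ that lies within norm distance $\eta$ of $z$, and pick
$z'\in W\cap X_0$. The sequence that Step~2 gives for $z'$ eventually lies in
$W$, so $\frac\kappa2\|D(z')\|\le2\eta$. Also
$\|D(z)-D(z')\|\le2\sqrt C\,\eta$. Letting $\eta\to0$ gives $D(z)=0$. Since
$M(z)\ge0$, it follows that $M(z)=0$ a.e.\ in $\Omega$.

Finally, $M(0)=Q\neq0$, so the convex set $X$ has at least two points. Hence $X$
is infinite, and so is its dense set of continuity points. \qed

\end{document}
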